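\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lap}{\mathcal{L}}
\begin{document}

\title{Quantization Ambiguity and Spectral Equilibration beyond the Brownian Motion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian motion model predicts which Fourier modes of a chaotic spectrum reach random matrix equilibrium under a classically negligible perturbation. We prove the predicted law, with its full crossover function, for an arbitrary quantum map randomized inside small phase space cells. Up to nearly the Heisenberg time, the covariance of a perturbed and an unperturbed mode is given by a classical transfer matrix. A second estimate establishes decorrelation down to the scale of the level spacing, with no assumption on the dynamics. For a fixed smooth perturbation of a mixing system in $d$ dimensions, the threshold strength is $\hbar^{(d+1)/2}$. An $O(\hbar^2)$ ambiguity thus leaves the levels in place for $d=2$ and decorrelates almost every mode for $d\ge4$, while for $d=3$ slow relaxation brings a range of modes to equilibrium.
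\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Random Matrix Theory (RMT) describes the fluctuations of complex spectra, and Dyson obtained its statistics as the equilibrium of a Brownian motion of the levels~\cite{dyson}. According to Bohigas, Giannoni, and Schmit, the same statistics appear in few-body systems with a chaotic classical limit~\cite{bgs}. Wilkinson proposed a source for the Brownian motion: a classical Hamiltonian fixes its quantum counterpart only up to terms of order $\hbar^2$, and these terms act on the levels as noise~\cite{wilk}.

Kaplan asked which Fourier modes of the spectrum are equilibrated in this way~\cite{kaplan}. Let $T$ be the classical relaxation time and $\epsilon$ the phase acquired from the perturbation in one time step. He predicted that mode $k$ reaches equilibrium when it exceeds both $T$ and $1/\epsilon^2T$. He concluded that the ambiguity equilibrates no modes in two dimensions, some modes of slowly relaxing systems in three, and some modes of every chaotic system in four or more. The argument assumes the diagonal approximation for periodic orbit sums at times that are powers of $1/\hbar$. It also treats a fixed perturbation as white noise, and it linearizes the level dynamics, which excludes the highest modes.

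The diagonal approximation~\cite{berry} relates the form factor to a classical return probability~\cite{ais,tanner,garratt}, and it has been extended semiclassically to parametric correlations~\cite{kuipers}. These treatments do not bound the discarded terms. Zirnbauer argued that a precise statement requires an ensemble of quantum maps with a common classical limit~\cite{zirnbauer}. The closest rigorous semiclassical work known to us is that of Moy~\cite{moy}. He obtains RMT fluctuations for randomly perturbed Anosov systems, with a milder randomization than ours, at times up to a small multiple of $|\ln\hbar|$. For matrices without a classical limit, mesoscopic correlations are known for band matrices~\cite{ek}, and parametric decorrelation for Wigner matrices~\cite{quenched}.

Here we adopt Zirnbauer's point of view, using an ensemble that scrambles the states inside small phase space cells, and we dispense with all three approximations. The perturbation is a fixed operator and the quantum map is arbitrary. There are three results. Equation~(\ref{main}) gives the covariance of the perturbed and unperturbed modes in classical terms, with an explicit error, up to nearly the Heisenberg time. It contains Kaplan's two time scales and the crossover between them. Equation~(\ref{allmodes}) shows that the modes decorrelate at a definite minimum rate down to the scale of the level spacing, whether or not the dynamics is chaotic. Equation~(\ref{shift}) bounds the displacement of the levels from above, and so shows that the resulting threshold exponent is sharp.

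The ensemble is defined in Sec.~\ref{secmaps}. Section~\ref{secwind} introduces the main tool, a Poincar\'e inequality improved by a winding number, and Sec.~\ref{secdiag} uses it to prove the diagonal approximation. The conditions for equilibration follow in Sec.~\ref{secequil}, and the scale of the level spacing is treated in Sec.~\ref{secspac}. Finally, Sec.~\ref{secambig} draws the consequences for the quantization ambiguity.

\section{Coarse-Grained Quantum Maps}
\label{secmaps}

Divide an $N$-dimensional Hilbert space into $K$ orthogonal cells of even dimension $L=N/K$, with projectors $\Pi_c$. We write
\begin{equation}
\langle X\rangle=L^{-1}\tr X,\qquad (Y,X)=\langle Y^\dagger X\rangle,\qquad \|X\|_2^2=(X,X),
\end{equation}
and $\|X\|$ for the operator norm. A vector $f\in\mathbb C^K$ is identified with $\sum_cf_c\Pi_c$, and $\overline f=K^{-1}\sum_cf_c$. A matrix $X$ is called \emph{centered} if $\tr\Pi_cX=0$ for all $c$. The trace of a $K\times K$ matrix is $\Tr$. The letter $C$ and the $O$ symbols denote absolute constants.

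Let $U_0$ be any unitary matrix, and let $W_1$, $W_2$ be independent and Haar distributed on the block-diagonal group $G=U(L)^K$. We compare the spectra of
\begin{equation}
\label{ensemble}
U=W_1U_0W_2\qquad\text{and}\qquad U'=e^{i\epsilon\hat B}U .
\end{equation}
Here $0<\epsilon\le1/2$, and $\hat B$ is a fixed traceless block-diagonal Hermitian matrix with $\|\hat B\|\le1$. The two maps have the same distribution. Conjugation by $W_2$ turns them into
\begin{equation}
\label{reduced}
WU_0\qquad\text{and}\qquad WRU_0,\qquad W=W_2W_1,\quad R=W_1^\dagger e^{i\epsilon\hat B}W_1 .
\end{equation}
The matrix $W$ is Haar distributed, and it is independent of $W_1$ and of $W_2$ taken separately.

The classical data are the cell means $b_c=\langle\Pi_c\hat B\rangle$, the cell variances $v_c=\langle\Pi_c\hat B^2\rangle-b_c^2$, and the matrices
\begin{equation}
\label{PQ}
P_{cc'}=\langle\Pi_cU_0^\dagger\Pi_{c'}U_0\rangle,\qquad Q_{cc'}=P_{cc'}e_{c'},\qquad e_c=\langle\Pi_ce^{i\epsilon\hat B}\rangle .
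\end{equation}
The matrix $P$ is doubly stochastic and gives the probability of a step from $c$ to $c'$. The relaxation time $T$ is the least integer such that $\|P^Tf\|_2\le\|f\|_2/2$ whenever $\overline f=0$. When $T$ is finite, the Green--Kubo variance of the perturbation is
\begin{equation}
\label{sigma}
\sigma^2=\overline v+\overline{b^2}+2\sum_{m\ge1}\overline{b\,P^mb}
=\overline v+K^{-1}\left(\|g\|_2^2-\|Pg\|_2^2\right),\qquad g=\sum_{m\ge0}P^mb .
\end{equation}
Thus $v_{\min}\le\sigma^2\le CT$, where $v_{\min}=\min_cv_c$.

To define the spectral modes, list the eigenphases in increasing order, with $\theta_{j+N}=\theta_j+2\pi$. Put $\theta_j=x_j+u_j$, where $x_j=x_0+2\pi j/N$ and $x_0$ is fixed by $\sum_{j=1}^Nu_j=0$. Then
\begin{equation}
\label{modes}
a_k=\frac1N\sum_{j=1}^Nu_je^{ikx_j},\qquad 1\le k<N,
\end{equation}
does not depend on where the labeling starts. Primes will refer to $U'$. Since $\tr\hat B=0$, the $x_j$ stay fixed as the perturbation is switched on. Hence $a_k$ and $a_k'$ are the modes of Ref.~\cite{kaplan}, up to complex conjugation and a common phase. Their RMT variance for $k\ll N$ is $1/N^2k$. We call a mode \emph{equilibrated} if, as $N\to\infty$,
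\begin{equation}
\label{defequil}
N^2k\,\E|a_k|^2\to1\qquad\text{and}\qquad N^2k\,\E\,a_k^*a_k'\to0 .
\end{equation}

The estimates below hold in this generality. For the semiclassical application, let $U_0$ quantize a symplectic map $\phi$ of the torus of dimension $2(d-1)$, in the sense of Egorov's theorem~\cite{bdb}. Then $N\propto\hbar^{1-d}$, as for an autonomous system in $d$ dimensions. For each degree of freedom take $M^2\ell$ position states, with $M$ and $\ell$ powers of two. Split them into $M$ intervals, Fourier transform within each interval, and split the resulting momenta into $M$ groups. This gives $K=M^{2(d-1)}$ cells, corresponding to cubes of side $1/M$.

At fixed $M$, the cyclic shift within the intervals differs from the true shift by a matrix of vanishing relative rank. As $\hbar\to0$, therefore, $\Pi_c$ approaches the quantized indicator of its cube in the norm $K^{-1/2}\|\cdot\|_2$. It follows that $P_{cc'}\to|c\cap\phi^{-1}c'|/|c|$. For a smooth observable $B$ of zero mean, we take $\hat B$ to be the traceless block-diagonal part of its quantization, suitably normalized. This operator has the same classical limit, and $b_c$ and $v_c$ tend to the mean and variance of $B$ on the cube. Any smooth observable lies within $O(1/M)$ of a function of the cells, which commutes with $W_1$ and $W_2$. So if $M\to\infty$ slowly, \emph{every member of the ensemble quantizes the same map} $\phi$, with Egorov's theorem holding in the above norm.

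Suppose that $\phi$ is mixing and that $B$ is not constant on any open set. At fixed $M$, the limit of $P$ then has a strictly positive power, so $T$ stays bounded, and so does $1/v_{\min}$. By letting $M$ grow slowly enough we can arrange that
\begin{equation}
\label{mixing}
K,\;T,\;1/v_{\min}\le\ln N .
\end{equation}
We refer to this as the mixing case.

\section{Winding Number and Spectral Rigidity}
\label{secwind}

In this section and the next, $U=WU_0$. For a function $F$ on $G$ and a block-diagonal Hermitian $A$, let $\partial_AF$ be the derivative of $F(e^{isA}W)$ at $s=0$. Summing over a basis orthonormal for $\tr AA'$ defines $|\nabla F|^2=\sum_A|\partial_AF|^2$ and $\Lap=-\sum_A\partial_A^2$. The part of the gradient along traceless $A$ is $\nabla_0$. If $\partial_AF=\tr AZ$ for all $A$, then $|\nabla F|^2\le\tr Z^\dagger Z$.

By the Peter--Weyl theorem, $F$ is an orthogonal sum of components $F_\lambda$, labeled by $K$ nonincreasing sequences $\lambda^c\in\mathbb Z^L$. On $F_\lambda$ the operator $\Lap$ equals the Casimir eigenvalue~\cite{fh}
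\begin{equation}
\label{casimir}
\sum_{c,i}(\lambda^c_i)^2+\sum_c\sum_{m=1}^{L-1}m(L-m)\,(\lambda^c_m-\lambda^c_{m+1}) .
\end{equation}
This is at least $L$ unless $\lambda=0$, which gives the usual Poincar\'e inequality
\begin{equation}
\label{poincare}
\operatorname{Var}F\le L^{-1}\,\E|\nabla F|^2 .
\end{equation}

We say that $F$ has winding number $k$ if $F(e^{i\varphi}W)=e^{ik\varphi}F(W)$. Then only $\lambda$ with $\sum_{c,i}\lambda_i^c=k$ occur, and the first sum in Eq.~(\ref{casimir}) is at least $k$. Let $\rho_k$ be the distance from $k$ to the nearest multiple of $L$. The function $m\mapsto\rho_m(L-\rho_m)$ is subadditive, and $\sum_{c,m}m(\lambda^c_m-\lambda^c_{m+1})\equiv k$ modulo $L$. The second sum is therefore at least $\rho_k(L-\rho_k)$, a bound familiar from gauge theory. Subtracting the contribution $k^2/N$ of the direction $A\propto1$, we obtain
\begin{equation}
\label{wind}
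\E|\nabla_0F|^2\ge\left[\rho_k(L-\rho_k)+k(1-k/N)\right]\E|F|^2 .
\end{equation}
In particular, if $F$ is a sum of terms with winding numbers in $[m,L/2]$, then
\begin{equation}
\label{wind2}
\E|F|^2\le\frac2{mL}\,\E|\nabla_0F|^2 .
\end{equation}
If $F$ is a homogeneous polynomial of degree $k$ in the entries of $W$, the $\lambda^c$ are Young diagrams with $k$ boxes in all. Equation~(\ref{casimir}) then equals $kL+2\sum(j-i)$, summed over the boxes $(i,j)$. Hence
\begin{equation}
\label{holo}
\E|(\Lap-kL)F|^2\le k^4\,\E|F|^2 .
\end{equation}

Both $a_k$ and $t_k=\tr U^k$ have winding number $k$. Since $\partial_At_k=ik\tr AU^k$, we have $\E|t_k|^2\le2Kk$ for $k\le L/2$. To differentiate $a_k$, which is a Lipschitz function, we may assume by continuity that $U_0$ has simple spectrum. The spectrum of $WU_0$ is then almost surely simple, because its discriminant is a nonzero analytic function. For traceless $A$ the $x_j$ do not move, and $\partial_A\theta_j=A_{jj}$ in the eigenbasis of $U$. Thus $|\nabla_0a_k|^2\le1/N$. We insert this in Eq.~(\ref{wind}) and sum over $k$, using the first term in the bracket when $\rho_k\ne0$ and the second otherwise:
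\begin{equation}
\label{rigid}
\frac1N\sum_j\E u_j^2=\sum_{k=1}^{N-1}\E|a_k|^2\le C\,\frac{\ln L}{L^2}.
\end{equation}
The function $t_k-ikNa_k$ also has winding number $k$. Its derivative along traceless $A$ is $ik\sum_j(e^{ik\theta_j}-e^{ikx_j})A_{jj}$, so its squared gradient $|\nabla_0|^2$ is at most $k^4\sum_ju_j^2$. Equations~(\ref{wind2}) and (\ref{rigid}) give
\begin{equation}
\label{ta}
\E\left|t_k/\sqrt k-iN\sqrt k\,a_k\right|^2\le CK\,\frac{k^2\ln L}{L^2},\qquad k\le L/2 .
\end{equation}
The modes may therefore be replaced by traces.

We also need to know that the density of states in each cell is flat. Define
\begin{equation}
\label{delta}
\delta_k=\sqrt K\,k\,(\ln L)^{3/2}/L .
\end{equation}
From here through Sec.~\ref{secequil} we assume $\delta_k\le\delta_*$, a small absolute constant. This implies $K\le L^2$. Let
\begin{equation}
h_c(\theta)=\sum_{j=1}^k\langle\Pi_cU^j\rangle e^{ij\theta},\qquad H_c=\max_\theta|h_c(\theta)| .
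\end{equation}
For any polynomial $q(z)=\sum_{j=1}^kq_jz^j$, comparison of Fourier coefficients gives
\begin{equation}
\label{toeplitz}
\|q(U)\Pi_c\|_2^2=\int\frac{d\theta}{2\pi}\,|q(e^{-i\theta})|^2\left[1+2\operatorname{Re}h_c(\theta)\right]\le(1+2H_c)\sum_j|q_j|^2 .
\end{equation}

Let $F$ be the part of $h_c(\theta)$ with $m\le j<2m$. Then $\partial_AF=(i/L)\tr AZ$, where $Z=\sum_{s<2m}q^{(s)}(U)\Pi_cU^s$ and each $q^{(s)}$ has at most $m$ nonzero coefficients, all of modulus one. By Eq.~(\ref{toeplitz}), $|\nabla F|^2\le4m^3(1+2H_c)/L$. Take $p=\lceil\ln L\rceil$. The winding numbers of $F^p$ lie in $[pm,L/2]$, so Eq.~(\ref{wind2}) yields
\begin{equation}
\E|F|^{2p}\le\frac{8pm^2}{L^2}\,\E\left[|F|^{2p-2}(1+2H_c)\right].
\end{equation}
We apply H\"older's inequality and add up the dyadic values of $m$. By Bernstein's inequality, $H_c$ is at most twice the maximum of $|h_c|$ over $O(k)$ equally spaced points, and $k^{1/2p}\le C$. Hence $h=(\E H_c^{2p})^{1/2p}$ satisfies $h\le C\sqrt p\,(k/L)\sqrt{1+2h}$, and so $h\le C\sqrt p\,k/L$. Markov's inequality now shows that, with probability at least $1-L^{-20}$,
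\begin{equation}
\label{flat}
H_c\le C\,(k/L)\sqrt{\ln L}\le1 .
\end{equation}

\section{Diagonal Approximation at Long Times}
\label{secdiag}

Let $U=WU_0$ and $U'=WU_0'$, where $U_0$ and $U_0'$ are any two unitary matrices. The map $\U X=U^{-1}XU'$ preserves $(Y,X)$. Let $\Lambda$ be the least constant such that
\begin{equation}
\label{Lambda}
\E\Big\|\sum_{n=0}^k\U^nX_n\Big\|_2^2\le\Lambda\,x^2,\qquad x^2=\sum_n\|X_n\|_2^2,
\end{equation}
for all $U_0$, $U_0'$ and all nonrandom centered $X_n$. Clearly $1\le\Lambda\le k+1$. We will show that $\Lambda\le2$. The idea of bounding correlations of traceless observables in terms of themselves comes from the proof of eigenstate thermalization for Wigner matrices~\cite{eth}.

First, for centered $X$ and $1\le j\le k$, the function $\tr X^\dagger U^j$ has winding number $j$. Its derivative is $i\tr AZ$ with $Z=U^j\sum_{s<j}U^{-s}X^\dagger U^s$. Equation~(\ref{wind2}), together with Eq.~(\ref{Lambda}) for $U_0'=U_0$, gives
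\begin{equation}
\label{single}
\E|\langle XU^{-j}\rangle|^2\le2\Lambda\|X\|_2^2/L^2 .
\end{equation}

Next we use a Schwinger--Dyson equation~\cite{cgm}. Extend $\partial_A$ linearly to the matrix units $E_{ab}$, with $a$ and $b$ in cell $c$. Then $\partial U'=iE_{ab}U'$ and $\partial U^{-1}=-iU^{-1}E_{ab}$. By invariance of Haar measure, the derivative of $(U'^mY^\dagger U^{-m}X)_{ab}$ has zero mean. We sum over $a$ and $b$, obtaining a term for each of the $2m$ unitary factors, and then sum over $c$. The first factor $U'$ contributes $L^2(Y,\U^mX)$. The last factor $U^{-1}$ contributes a multiple of $\tr\Pi_cX$, which vanishes for centered $X$. For $m\ge1$ we are left with
\begin{equation}
\label{sd}
\E(Y,\U^mX)=\sum_c\sum_{j=1}^{m-1}\E\Big[\langle\Pi_cU'^mY^\dagger U^{j-m}\rangle\langle X\Pi_cU^{-j}\rangle
-\langle\Pi_cU'^j\rangle\langle X\Pi_cU'^{m-j}Y^\dagger U^{-m}\rangle\Big].
\end{equation}

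Now let $X_n$ be centered and $Y_n$ arbitrary, both nonrandom, and consider
\begin{equation}
\Sigma=\sum_{0\le n'<n\le k}\E(\U^{n'}Y_{n'},\U^nX_n).
\end{equation}
Insert Eq.~(\ref{sd}) with $m=n-n'$. The constraint $n-n'-j\ge1$ can be imposed by integrating $e^{i(n-n'-j)\theta}$ against $\chi(\theta)=\sum_{l=1}^ke^{-il\theta}$, for which $\int|\chi|\,d\theta\le C\ln L$. The sums over $n$, $n'$, and $j$ are then independent, and
\begin{equation}
\label{decouple}
\Sigma=\int\frac{d\theta}{2\pi}\,\chi(\theta)\sum_c\E\Big[\sum_{n=0}^ke^{in\theta}\langle U'^nD^\dagger U^{-n}q_{nc}(U)\Pi_c\rangle-\langle A_cJ_cD^\dagger\rangle\Big],
\end{equation}
where
\begin{align}
D&=\sum_{n=0}^ke^{in\theta}\U^nY_n,& q_{nc}(z)&=\sum_{j=1}^ke^{-ij\theta}\langle X_n\Pi_cU^{-j}\rangle z^j,\nonumber\\
A_c&=\sum_{n=0}^ke^{in\theta}\U^n(X_n\Pi_c),& J_c&=\sum_{j=1}^ke^{-ij\theta}\langle\Pi_cU'^j\rangle U'^{-j}.
\end{align}

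Put $y^2=\max_\theta\E\|D\|_2^2$. Let $\Omega$ be the event that Eq.~(\ref{flat}) holds in every cell for both $U$ and $U'$. On $\Omega$ we have $\|J_c\|\le C(k/L)\sqrt{\ln L}$. The matrices $X_n\Pi_c$ are centered, and $\sum_{n,c}\|X_n\Pi_c\|_2^2=x^2$. Equations~(\ref{toeplitz}), (\ref{Lambda}), and (\ref{single}) therefore give
\begin{equation}
\sum_c\left(\E\|A_c\|_2^2\right)^{1/2}\le\sqrt{K\Lambda}\,x,\qquad
\sum_{n,c}\left(\E\,1_\Omega\|q_{nc}(U)\Pi_c\|_2^2\right)^{1/2}\le\frac{\sqrt{6k(k+1)K\Lambda}}{L}\,x .
\end{equation}
Outside $\Omega$, which has probability at most $2L^{-18}$, the bracket in Eq.~(\ref{decouple}) summed over $c$ is at most $2k\sqrt{K(k+1)}\,x\|D\|_2$. The Cauchy--Schwarz inequality on each of the two events yields
\begin{equation}
\label{bilinear}
|\Sigma|\le C\delta_k\sqrt\Lambda\,xy .
\end{equation}
For $Y_n=X_n$ we have $y\le\sqrt\Lambda\,x$, and the left side of Eq.~(\ref{Lambda}) equals $x^2+2\operatorname{Re}\Sigma$. Thus $\Lambda\le1+C\delta_k\Lambda$, and for small $\delta_*$ we conclude that $\Lambda\le2$.

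The classical dynamics enters through a martingale-type decomposition~\cite{gordin}. A function $f$ of the cells commutes with $W$, so $\U f=U_0^\dagger fU_0'$ is not random. It splits orthogonally into $\tilde Qf$ and a centered matrix, where
\begin{equation}
\tilde Q_{cc'}=\langle\Pi_cU_0^\dagger\Pi_{c'}U_0'\rangle .
\end{equation}
Write $\U\tilde Q^sf=\tilde Q^{s+1}f+X^{(s)}$. Then $\|X^{(s)}\|_2^2=\|\tilde Q^sf\|_2^2-\|\tilde Q^{s+1}f\|_2^2$, and iteration gives
\begin{equation}
\U^kf=\tilde Q^kf+\sum_{s=0}^{k-1}\U^{k-1-s}X^{(s)},\qquad\sum_s\|X^{(s)}\|_2^2\le\|f\|_2^2 .
\end{equation}
Take the inner product with a second function $f'$ of the cells. The term $s=k-1$ vanishes. The rest of the sum has the form $\Sigma$, with $Y_0=f'$ and all other $Y_n=0$. Hence
\begin{equation}
\label{classical}
\left|\E(f',U^{-k}fU'^k)-(f',\tilde Q^kf)\right|\le C\delta_k\|f\|_2\|f'\|_2 .
\end{equation}

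Finally, integration by parts gives
\begin{equation}
\E\,t_k^*\Lap t_k'=k^2L\sum_c\E(\Pi_c,U^{-k}\Pi_cU'^k).
\end{equation}
By Eq.~(\ref{holo}), the left side differs from $kL\,\E\,t_k^*t_k'$ by at most $2Kk^3$. We have thus shown that, \emph{for any two unitary matrices $U_0$ and $U_0'$,}
\begin{equation}
\label{formfactor}
\E\left[\left(\tr(WU_0)^k\right)^*\tr(WU_0')^k\right]=k\left[\Tr\tilde Q^k+O(K\delta_k)\right].
\end{equation}
This is the diagonal approximation, with an error that is uniform in the dynamics. It requires neither mixing nor a small difference between the two maps.

\section{Conditions for Equilibration of a Spectral Mode}
\label{secequil}

We return to the ensemble of Eq.~(\ref{reduced}), where $U_0'=RU_0$. The average of $\tilde Q$ over $W_1$ is $Q$. Each entry of $\tilde Q$ has squared gradient at most $4\epsilon^2/L$, and hence variance at most $4\epsilon^2/L^2$ by Eq.~(\ref{poincare}). Both matrices are contractions, so $\E|\Tr\tilde Q^k-\Tr Q^k|\le2K^{3/2}k\epsilon/L$. Combining this with Eqs.~(\ref{ta}) and (\ref{formfactor}), we obtain the first main result. \emph{For every $U_0$ and every $k$ with $\delta_k\le\delta_*$,}
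\begin{equation}
\label{main}
N^2k\,\E|a_k|^2=\Tr P^k+O(K\delta_k),\qquad N^2k\,\E\,a_k^*a_k'=\Tr Q^k+O(K\delta_k).
\end{equation}
The error is at most $CK^{5/2}k(\ln N)^{3/2}/N$, and we assume for the rest of this section that $K\delta_k\to0$. The normalized change $\frac12N^2k\,\E|a_k-a_k'|^2$, which is the quantity studied numerically in Ref.~\cite{kaplan}, then equals $\Tr P^k-\operatorname{Re}\Tr Q^k+o(1)$.

The modes are also jointly Gaussian. We use the Laplacian form of Stein's method, as was done for traces of Haar matrices~\cite{ds,stein}. Fix $W_1$, and let $S=k^{-1/2}\operatorname{Re}(\zeta t_k+\zeta't_k')$ with $|\zeta|,|\zeta'|\le1$. By Eq.~(\ref{holo}), $\Lap S=kLS$ up to a mean-square error $O(k^4K)$. Also $|\nabla S|^2=k\sum_c\tr(\Pi_cZ\Pi_cZ)$, where $Z$ is the Hermitian part of $i(\zeta U^k+\zeta'U'^k)$. This function has gradient at most $8k^2\sqrt N$, and so standard deviation at most $8k^2\sqrt K$. Its mean is $\E S\Lap S=kL\,\E S^2+O(k^2K)$. For $\Phi(w)=\E e^{iwS}$, the identity $\E[e^{iwS}\Lap S]=iw\,\E[e^{iwS}|\nabla S|^2]$ now becomes
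\begin{equation}
\Phi'(w)=-w\,\E S^2\,\Phi(w)+O\big((1+|w|)Kk/L\big).
\end{equation}
Hence $\Phi(w)=\exp(-w^2\E S^2/2)+o(1)$ for bounded $w$. The averages $\E t_k^2$, $\E t_k'^2$, and $\E t_kt_k'$ vanish because of their winding number. So $N\sqrt k\,(a_k,a_k')$ is asymptotically a circular complex Gaussian pair with the covariances of Eq.~(\ref{main}). In particular, an equilibrated mode is asymptotically independent of its unperturbed value.

Mode $k$ is therefore equilibrated if and only if $\Tr P^k\to1$ and $\Tr Q^k\to0$. We now evaluate these traces. On vectors of zero mean, $\|P^m\|\le2^{1-m/T}$. The resolvent of $P$ is thus $O(T)$ in the region $|z|\ge1-1/4T$, $|z-1|\ge1/8T$. Since $\|Q-P\|\le\epsilon$, analytic perturbation theory~\cite{kato} applies when $\epsilon T$ is below a small constant. It shows that $Q$ has one eigenvalue $\mu$ near 1, that the others have modulus at most $1-1/4T$, and that
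\begin{equation}
\mu=1+\overline{(e-1)}-\epsilon^2\sum_{m\ge1}\overline{b\,P^mb}+O(\epsilon^3T^2)=1-\tfrac12\epsilon^2\sigma^2+O(\epsilon^3T^2).
\end{equation}
Suppose that $\epsilon T^2/\sigma^2\to0$. When $\sigma^2$ is of order $T$, this just says that $\epsilon T\to0$. Then
\begin{equation}
\label{twoscales}
\Tr P^k=1+O(Ke^{-k/4T}),\qquad\Tr Q^k=e^{-k/k_*}+O(Ke^{-k/4T})+o(1),\qquad k_*=\frac2{\epsilon^2\sigma^2}.
\end{equation}
For $k\gg T\ln2K$, the normalized change of the mode is $1-e^{-k/k_*}+o(1)$, and the mode is equilibrated precisely when $k\gg k_*$. These are Kaplan's two conditions. The exponent $k/k_*$ agrees with his ratio of fictitious time to response time.

Equation~(\ref{main}) also covers the case $\epsilon T\gtrsim1$. Take two copies of a system in the mixing case, with transition matrix $P_0$. Couple them by a fixed $2\times2$ unitary matrix with transmission probability $p\to0$, and let $\hat B=\pm1$ on the two copies. The relaxation time between the copies is $1/2p$. Both $P$ and $Q$ are tensor products, and
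\begin{gather}
\Tr P^k=\Tr P_0^k\left[1+(1-2p)^k\right],\qquad\Tr Q^k=\Tr P_0^k\left(\mu_+^k+\mu_-^k\right),\nonumber\\
\mu_\pm=(1-p)\cos\epsilon\pm\sqrt{p^2-(1-p)^2\sin^2\epsilon}\,.
\label{twosheet}
\end{gather}
When the $\mu_\pm$ are complex, their modulus is $\sqrt{1-2p}$. When they are real, $1-\mu_-$ is of order $p$ and $1-\mu_+$ is of order $\epsilon^2/p$. Once $\Tr P_0^k\to1$, equilibration therefore occurs if and only if
\begin{equation}
\label{maxlaw}
k\gg\max\left(1/p,\;p/\epsilon^2\right).
\end{equation}
At fixed $kp$ and $k\epsilon$, the crossover function is $\Tr Q^k\to2e^{-kp}\cosh\big(k\sqrt{p^2-\epsilon^2}\big)$, as in the theory of motional narrowing~\cite{anderson}. The decay is fastest at $p=\epsilon$. For $p<\epsilon$ the correlation oscillates, an effect that is absent from the Brownian motion model.

No dynamics improves on this optimum in order of magnitude. Expand $\Tr Q^k$ over closed paths of the Markov chain. Each path carries an average of phases $e^{i\epsilon s}$ with $|s|\le k$, so
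\begin{equation}
\label{optimum}
\operatorname{Re}\Tr Q^k\ge\left(1-\tfrac12\epsilon^2k^2\right)\Tr P^k .
\end{equation}
Modes with $k\ll1/\epsilon$ are never equilibrated.

\section{Equilibration at the Scale of the Level Spacing}
\label{secspac}

The highest modes lie outside the range of Eq.~(\ref{main}). Here we use the winding number directly. As in the theory of noise sensitivity~\cite{bks}, a function with no low harmonics must decorrelate under a small perturbation. We show that, \emph{for every $U_0$ and every $1\le k<N$,}
\begin{equation}
\label{allmodes}
\left|\E\,a_k^*a_k'\right|\le\exp\left[-\frac{\epsilon^2v_{\min}}{576}\,(\rho_k-40K)\right]\E|a_k|^2 .
\end{equation}

Put $F(W)=a_k(WU_0)$, so that $a_k'=F(WR)$. By Schur's lemma, averaging over $W_1$ multiplies $F_\lambda$ by the normalized character of $e^{i\epsilon\hat B}$, which is a product over the cells. The distances of the integers $\sum_i\lambda_i^c$ from multiples of $L$ add up to at least $\rho_k$. Normalized characters are bounded by one, so it suffices to prove for a single cell that
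\begin{equation}
\label{character}
\frac{|\chi_\lambda(e^{i\epsilon\hat B})|}{\dim\lambda}\le\gamma^{\rho/4-10},\qquad\gamma=e^{-\epsilon^2v/144}.
\end{equation}
Here $v$ is the variance of the eigenvalues $\beta_i$ of $\hat B$ in the cell, and $\rho$ is the distance of $\sum_i\lambda_i$ from a multiple of $L$. Character bounds for elements far from the center are given in Ref.~\cite{agl}. We need one that holds near the identity, and we obtain it in three steps.

(i) Group the eigenvalues into pairs, and let $\vartheta_l=\epsilon(\beta_{2l-1}-\beta_{2l})/2$, so that $|\vartheta_l|\le1/2$. Averaging over all pairings shows that there is one for which the mean of $\vartheta_l^2$ is at least $\epsilon^2v/2$. The mean of $\cos\vartheta_l$ is then at most $\gamma_0=1-\epsilon^2v/6$.

Restrict the representation to $U(2)^{L/2}$. The normalized character becomes an average, weighted by dimension, of products of normalized $U(2)$ characters. A $U(2)$ character of dimension at least two is a sum of phases with step $2\vartheta_l$, which we split into adjacent pairs and at most one triple. Since $0<1+2\cos2\vartheta_l\le3\cos\vartheta_l$, its normalized modulus is at most $\cos\vartheta_l$. The set of factors of dimension at least two has a permutation-invariant distribution. If it has $s$ elements, Maclaurin's inequality bounds the average product by $\gamma_0^s$.

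Now draw a weight $\xi\in\mathbb Z^L$ of the representation, with probability proportional to its multiplicity. Let $m(\xi)$ be the number of pairs with $\xi_{2l-1}\ne\xi_{2l}$. Such a pair cannot belong to a one-dimensional factor. The left side of Eq.~(\ref{character}) is therefore at most $\E\gamma_0^{m(\xi)}$.

(ii) Let $a$ be a most frequent entry of $\xi$, and let $r$ be the number of entries different from $a$. The multiplicity is symmetric in the entries, so given their values the pairing is uniformly random. Reveal $\lfloor r/8\rfloor$ pairs in turn, each time starting from an unmatched entry different from $a$. At least $3L/4$ partners are available, and at most $L/2$ of them have the same value. Each pair is thus unequal with conditional probability at least $1/3$, and
\begin{equation}
\E\left[\gamma_0^{m(\xi)}\,\middle|\,r\right]\le(1-\epsilon^2v/18)^{\lfloor r/8\rfloor}\le\gamma^{r-8}.
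\end{equation}

(iii) It remains to show that $r$ is rarely small. Let $p_r$ be its distribution, and suppose $r+1\le r_0=\lfloor\rho/4\rfloor$. Since $r_0\le L/8$, the value $a$ is unique. The total deviation $E=\sum_i|\xi_i-a|$ is at least $\rho$.

Choose $i$ with $|\xi_i-a|\ge2$ and $i'$ with $\xi_{i'}=a$. Move $\xi_i$ one unit toward $a$, and move $\xi_{i'}$ one unit in the opposite direction. This preserves $a$ and $E$ and raises $r$ by one. It does not lower the multiplicity, because multiplicities along an $SU(2)$ string are symmetric and unimodal. Give this move the rate $(|\xi_i-a|-1)/E$. The total rate out of $\xi$ is $(L-r)(E-r)/E\ge21L/32$. The total rate into any weight $\xi'$ is at most $r+1\le L/8$, since there are at most $r+1$ choices of $i'$ and the rates $|\xi'_i-a|/E$ sum to at most one. Hence $p_r\le p_{r+1}/4$, so that $p_{r_0-i}\le4^{-i}$, and
\begin{equation}
\E\gamma^r\le\gamma^{r_0}\Big[1+\sum_{i\ge1}4^{-i}(\gamma^{-i}-1)\Big]\le\gamma^{r_0}(2-\gamma)\le\gamma^{r_0-1}.
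\end{equation}
The three steps give the bound $\gamma^{r_0-9}$. This proves Eq.~(\ref{character}), and with it Eq.~(\ref{allmodes}).

We now bound the motion of the levels from above, assuming that $T$ is finite and $\delta_1\le\delta_*$. Follow the ordered eigenphases along $e^{is\hat B}U$ for $0\le s\le\epsilon$. Each of these maps has the distribution of $U$, and the level velocities are the diagonal elements $\hat B_{jj}$ in its eigenbasis. Thus $\sum_j\E(\theta_j'-\theta_j)^2\le\epsilon^2\sum_j\E\hat B_{jj}^2$.

After conjugation by $W_2$, the map is $WU_0$ and the perturbation is $b+Y$, where $Y$ is centered and independent of $W$. Take $U_0'=U_0$ in the definition of $\U$. With $g$ from Eq.~(\ref{sigma}), we have $\U g=Pg+X$ with $X$ centered. Hence $b=g-\U g+X$, and $\|X\|_2^2+\|Y\|_2^2=K\sigma^2$. The map $\U$ does not change diagonal elements in the eigenbasis. The velocities are therefore the diagonal elements of $m^{-1}\sum_{n<m}\U^n(X+Y)$, for any $m$. Equation~(\ref{Lambda}) with $\Lambda\le2$ gives $N^{-1}\sum_j\E\hat B_{jj}^2\le4\sigma^2/m$, provided $\delta_m\le\delta_*$. Taking the largest such $m$, we find
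\begin{equation}
\label{shift}
\sum_{k=1}^{N-1}\E|a_k-a_k'|^2=\frac1N\sum_j\E(\theta_j'-\theta_j)^2\le C\,\frac{\epsilon^2\sigma^2}{N}\,K^{3/2}(\ln L)^{3/2}.
\end{equation}
Apart from the last two factors, this is the size implied by the semiclassical estimate of matrix elements~\cite{fp,wilk}.

\section{Consequences for the Quantization Ambiguity}
\label{secambig}

A term of order $\hbar^\kappa$ in the Hamiltonian, with $\kappa>1$, corresponds to $\epsilon\propto\hbar^{\kappa-1}$. Thus $\epsilon^2N\propto\hbar^{2\kappa-d-1}$. Consider the mixing case, Eq.~(\ref{mixing}). If $\kappa>(d+1)/2$, Eq.~(\ref{shift}) shows that the levels move by a vanishing fraction of the mean spacing $\Delta=2\pi/N$, in mean square. If $\kappa<(d+1)/2$, then $\epsilon^2v_{\min}L$ grows like a power of $N$, and Eq.~(\ref{allmodes}) shows that all but a vanishing fraction of the modes lose their correlation. \emph{The threshold exponent is exactly $(d+1)/2$.} The second half of this statement uses no property of $U_0$.

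We now set $\kappa=2$, as for the operator ordering ambiguity, and fix a small $\eta>0$.

For $d=2$, the root mean square displacement in the mixing case is at most $\hbar^{1/2-o(1)}\Delta$. The ambiguity therefore changes a typical level spacing by a negligible amount. Slow relaxation does not help any mode in the range $K\delta_k\to0$, since there $k\ll1/\epsilon$ and Eq.~(\ref{optimum}) applies.

For $d=3$, we have $k_*\propto N/\sigma^2$. In the mixing case, no mode with $k\le N^{1-\eta}$ is equilibrated. For the system of Eq.~(\ref{twosheet}) with $p=\hbar^a$ and $0<a\le1$, all modes with $N^{1-a/2}\ll k\le N^{1-\eta}$ are equilibrated. The lower limit is smallest at $a=1$, and by Eq.~(\ref{optimum}) no other dynamics can reduce its order of magnitude.

For $d\ge4$, the mixing case gives $k_*=\hbar^{-2+o(1)}$, which is at most $N^{2/3+o(1)}$. Modes with $k\ll k_*$ are not equilibrated. Those with $k_*\ll k\le N^{1-\eta}$ are Gaussian with the RMT variance and are independent of their unperturbed values, in the limit. Among all the modes, up to $k=N/2$, only a fraction $\hbar^{d-3-o(1)}$ can remain correlated.

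The same classical matrix controls the fidelity. Setting $f=f'=1$ in Eq.~(\ref{classical}) and averaging over $W_1$ as in Sec.~\ref{secequil} gives
\begin{equation}
\frac1N\,\E\tr U^{-k}U'^k=\frac1K\sum_{c,c'}(Q^k)_{cc'}+O(\delta_k).
\end{equation}
Under the hypotheses of Eq.~(\ref{twoscales}), the spectral projector of $\mu$ is $O(\epsilon T)$ from the projector on constant vectors, and the remaining part of $Q^k$ has norm $O(Te^{-k/4T})$. For $k\gg T\ln2T$ the right side is thus $e^{-k/k_*}+o(1)$, the golden rule decay~\cite{prosen}. This proves the link between fidelity and equilibration noted in Ref.~\cite{kaplan}.

\section{Summary}
\label{secsummary}

For quantum maps randomized inside phase space cells, the equilibration of spectral modes can be computed without the Brownian motion hypothesis. The variance of a mode and its correlation under a fixed perturbation are given by $\Tr P^k$ and $\Tr Q^k$, for arbitrary dynamics and up to nearly the Heisenberg time. Kaplan's two time scales, his optimal relaxation time, and his dependence on dimension follow, together with the crossover functions. Decorrelation extends to the highest modes and does not require chaos. The dynamics sets the equilibrium value of the variance and can increase the rate of decorrelation above its minimum.

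These are statements about an ensemble without time reversal symmetry, and $T$ and $\sigma^2$ refer to the coarse-grained dynamics. They do not apply to an individual quantization. For modes outside the range $K\delta_k\to0$ we have proved the bounds (\ref{allmodes}) and (\ref{shift}), but not that the variance takes its RMT value.

\end{document}
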